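# How Much Easier Than Gaussian? Strict Gains for Non-Gaussian Sources in Distributed Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among i.i.d. sources with a given covariance, the Gaussian is known to be the hardest to compress over a network under quadratic distortion. We show how much is gained when the source is not Gaussian. Any Gaussian code can be converted so that its distortion falls to the nonlinear minimum mean-square error of an explicit Gaussian test channel. In the $k$-encoder problem, the sum rate falls at the same time by the relative entropy of that channel's output from Gaussianity, and no individual rate increases. The rate saving is positive at every nontrivial distortion unless the source has a Gaussian projection, and it is asymptotically exact at high resolution. The transfer holds for all stationary ergodic sources and requires no knowledge of optimal Gaussian codes.

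## 1. Previous results and what is new

Shomorony, Avestimehr, Asnani and Weissman [1] proved that, in the quadratic $k$-encoder problem, any rates and distortions achievable for an i.i.d. Gaussian source are achievable for every i.i.d. source with the same covariance. The strongest general result known to me is the extension by the same authors to arbitrary memoryless networks [2]. Both results say that a non-Gaussian source does at least as well as the Gaussian. Neither shows that it does better, and neither allows memory.

Gains are known in special cases.

* Gaussian Berger–Tung coding is optimal for two encoders [3], and is sum-rate optimal under the conditions of [4]. In those cases a gain follows by evaluating the same scheme on the non-Gaussian source. This route is not available in general: for reconstructing linear functions, lattice codes can beat that scheme [5].
* In the high-resolution limit, the sum rate is determined by differential entropy (Zamir and Berger [6]).
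* For one encoder, Kontoyiannis and Zamir [7] obtain a relative-entropy gain by entropy-coding a mismatched random codebook. Kipnis and Reeves [8] show that a random spherical code acts as a Gaussian channel, whose output can be denoised. Zou, Chen, Özgür and Wang [9] prove strict Gaussian extremality under a perception constraint.

This paper obtains gains for **arbitrary codes and any number of terminals**.

1. Theorem 1 replaces the conclusion of [2] by a smaller distortion. It replaces the conclusion of [1] by a smaller distortion and a smaller sum rate simultaneously.
2. Theorems 2 and 3 give explicit conditions under which these gains are strict.
3. Theorem 1 allows memory, and Theorem 4 shows that the Gaussian process is also the worst case for a given autocovariance.

The idea of mixing the source by an orthogonal map comes from [1, 2]. That a Haar rotation makes a nonlinearity act as a Gaussian channel appears, for symbol-wise maps, in [10, 11]. The Wasserstein formulation follows [8], and the black-box view of a code is that of [12]. The main new step is Lemma 8: the messages of any rotated code carry information about the rotation. The decoder already knows the rotation, so this information can be binned away.

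## 2. Setting and results

Logarithms are natural, $\|\cdot\|$ is the Euclidean or Frobenius norm, $K^+$ is the pseudoinverse, and $W_2$ is the quadratic Wasserstein distance. Inside $\mathrm{KL}$ and $W_2$, a random variable stands for its law.

A *source* is a zero-mean stationary process $X=(X_t)_{t\in\mathbb Z}$ in $\mathbb R^p$ with $\operatorname{Cov}X_0=K$, possibly singular. Its coordinates are divided among $k$ terminals; in [1, 2], $p=k$. A block of $n$ letters is an $n\times p$ matrix $\mathbf X$. The *error matrix* of an estimate $\hat{\mathbf X}$ is
$$\tfrac1n\,\mathbb E(\mathbf X-\hat{\mathbf X})^\top(\mathbf X-\hat{\mathbf X}).$$

A *network* is any memoryless network as in [2], with destinations $1,\dots,J$. We use only two of its properties:

* A code can be run repeatedly, and the runs are independent given their source blocks.
* Terminals may preprocess their own data, and destinations may postprocess their outputs.

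A tuple $(D^1,\dots,D^J)$ is *achievable* if, for every $\varepsilon>0$, some deterministic code has error matrix $\preceq D^j+\varepsilon I$ at each destination $j$. In the *$k$-encoder problem*, one destination receives a message $M_i$ from each terminal $i$. There, $(R,D)$ is achievable if the code can also be taken to have rates at most $R_i+\varepsilon$. Achievable sets are closed, and they are convex by concatenation of codes.

This includes the scalar constraints of [1, 2]. Conditional-mean decoders have error matrices in the compact set $\{0\preceq D\preceq K\}$. So achievable scalar distortions always dominate the corresponding diagonal entries of achievable matrices in that set.

### The test channel

For $0\preceq D\preceq K$, put
$$C=K-D,\qquad A=CK^+,\qquad \Sigma=C-CK^+C\succeq0,$$
and define
$$Y_t=AX_t+\Sigma^{1/2}Z_t, \tag{1}$$
where the $Z_t$ are i.i.d. $N(0,I)$ and independent of $X$. Then
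$$\mathbb E\,Y_tY_t^\top=\mathbb E\,X_tY_t^\top=C,\qquad \operatorname{Cov}(X_t-Y_t)=D. \tag{2}$$
Define
$$\operatorname{mmse}_X(D)=\mathbb E\operatorname{Cov}\big(X_0\mid (Y_t)_{t\in\mathbb Z}\big),$$
$$\Delta_X(D)=\sup_{\ell\ge1}\frac1\ell\,\mathrm{KL}\big((Y_1,\dots,Y_\ell)\,\big\|\,N(0,C)^{\otimes\ell}\big).$$
We have $\Delta_X(D)\ge0$, and $\operatorname{mmse}_X(D)\preceq D$ by (2). For i.i.d. sources both quantities are single-letter:
$$\operatorname{mmse}_X(D)=\mathbb E\operatorname{Cov}(X_0\mid Y_0),\qquad \Delta_X(D)=\mathrm{KL}\big(Y_0\,\|\,N(0,C)\big).$$

**Theorem 1.** *Let $X$ be a stationary ergodic source with $\operatorname{Cov}X_0=K$. Let $D$ and $D^1,\dots,D^J$ lie between $0$ and $K$.*

*(a) In any network, if $(D^1,\dots,D^J)$ is achievable for the i.i.d. $N(0,K)$ source, then $(\operatorname{mmse}_X(D^1),\dots,\operatorname{mmse}_X(D^J))$ is achievable for $X$.*

*(b) In the $k$-encoder problem, if $(R,D)$ is achievable for the i.i.d. $N(0,K)$ source, then $(R',\operatorname{mmse}_X(D))$ is achievable for $X$, for some $R'$ with*
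$$0\le R_i'\le R_i\ \text{ for all } i,\qquad \sum_iR_i'\le\sum_iR_i-\Delta_X(D).$$

Restricting to i.i.d. sources and discarding the gains gives the worst-case source theorems of [1] and [2].

### Strictness

In Theorems 2 and 3 the source is i.i.d., $p=k$ and $K\succ0$. There, $X$ and $Y$ denote single letters, subscripts denote coordinates, and $G\sim N(0,K)$ is independent of $X$. For $d\in(0,\infty)^k$, let $R_X(d)$ be the least sum rate achieving scalar distortions $d_1,\dots,d_k$, and put
$$\operatorname{gap}(d)=R_G(d)-R_X(d).$$

**Theorem 2.**

*(a) Suppose $\theta=\max_i(1-d_i/K_{ii})>0$, and let $Z\sim N(0,1)$ be independent of $X$. Then*
$$\operatorname{gap}(d)\ge\min_{u^\top Ku=1}\mathrm{KL}\big(\sqrt\theta\,u^\top X+\sqrt{1-\theta}\,Z\,\big\|\,N(0,1)\big).$$
*The right side is positive unless $u^\top X$ is Gaussian for some $u\ne0$.*

*(b) Suppose $\eta=1-\sum_id_i/\lambda_{\min}(K)>0$. Then*
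$$\mathrm{KL}\big(\sqrt\eta\,X+\sqrt{1-\eta}\,G\,\big\|\,G\big)\le\operatorname{gap}(d)\le \mathrm{KL}(X\|G)+\tfrac12\log\det\big(I+K^{-1}\operatorname{diag}d\big).$$
*The lower bound is positive for every non-Gaussian $X$. Both bounds tend to $\mathrm{KL}(X\|G)$ as $d\to0$.*

*(c) If $\operatorname{gap}(d)=0$, there is a matrix $A$ such that $AX$ is jointly Gaussian and $\mathbb E(X_i-(AX)_i)^2\le d_i$ for all $i$.*

In particular, every bounded source and every discrete source needs strictly less sum rate than the Gaussian, for every $k$, every $K\succ0$ and every nontrivial $d$. Some hypothesis is necessary in (a): the gap is zero if $X_1$ is Gaussian and $d_i\ge K_{ii}$ for all $i>1$. The limit in (b) agrees with [6], and shows that the saving in Theorem 1(b) is asymptotically exact.

**Theorem 3.** *Let $0\prec D\preceq K$.*

*(a) If $\operatorname{mmse}_X(D)=D$, then $AX$ is Gaussian. In particular, if $D\prec K$, then $\operatorname{mmse}_X(D)\neq D$ for every non-Gaussian $X$.*

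*(b) If the law of $X$ has an atom, then $\operatorname{mmse}_X(D)_{jj}<D_{jj}$ whenever $D_{jj}<K_{jj}$.*

The condition $D\succ0$ is automatic in networks of finite capacity. In such networks, Theorems 1(a) and 3(b) show that a source with an atom strictly improves all nontrivial Gaussian distortions at once.

**Theorem 4.** *Let $X$ be a stationary ergodic source. Everything achievable for the Gaussian process with the same autocovariance is achievable for $X$, in any network and in the $k$-encoder problem.*

## 3. Preliminaries

We use standard properties of relative entropy: data processing, convexity, superadditivity against a product measure, and joint lower semicontinuity under weak convergence.

Let $\mathbf Z$ be a standard Gaussian matrix independent of $\mathbf T$ and $\mathbf T'$. Convexity, applied to a coupling of $\mathbf T$ and $\mathbf T'$, gives
$$\mathrm{KL}(\mathbf T+\tau\mathbf Z\,\|\,\mathbf T'+\tau\mathbf Z)\le \frac{W_2^2(\mathbf T,\mathbf T')}{2\tau^2}. \tag{3}$$

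Call a random $n\times p$ matrix *invariant* if its law is unchanged under left multiplication by every orthogonal matrix.

**Lemma 5.** *If $\mathbf T_n$ is invariant and $\mathbf T_n^\top\mathbf T_n/n\to\Lambda$ in $L^1$ for a constant matrix $\Lambda$, then $W_2^2(\mathbf T_n,N(0,\Lambda)^{\otimes n})=o(n)$.*

*Proof.* The orthogonal group acts transitively on matrices with a given Gram matrix. An invariant law is therefore determined by the law of its Gram matrix. So, for $n\ge p$ and an independent standard Gaussian $\mathbf Z$, the matrix
$$\mathbf T'=\mathbf Z(\mathbf Z^\top\mathbf Z)^{-1/2}(\mathbf T_n^\top\mathbf T_n)^{1/2}$$
has the law of $\mathbf T_n$. Moreover,
$$\tfrac1n\|\mathbf T'-\mathbf Z\Lambda^{1/2}\|^2=\big\|(\mathbf T_n^\top\mathbf T_n/n)^{1/2}-(\mathbf Z^\top\mathbf Z/n)^{1/2}\Lambda^{1/2}\big\|^2 .$$
The right side tends to zero in probability and is uniformly integrable. ∎

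Consecutive blocks of an ergodic process need not form an ergodic process. We use Gallager's remedy [13, §9.8]. Fix $n$. For $L\ge1$, the *staggered blocks* are the $N=nL$ blocks of length $n$ starting at times
$$a(nL+1)+bn,\qquad 0\le a<n,\quad 0\le b<L.$$
They are disjoint and cover all but $n$ of the first $n(N+1)$ letters.

**Lemma 6.** *If $X$ is stationary ergodic and $f$ is an integrable function of one block, then the average of $f$ over the staggered blocks tends to $\mathbb Ef$ in $L^1$ as $L\to\infty$.*

*Proof.* Let $T$ be the shift. By the ergodic theorem, $L^{-1}\sum_{b<L}f\circ T^{bn}\to\bar f$ in $L^1$, where $\bar f$ is $T^n$-invariant and has mean $\mathbb Ef$. By stationarity, the staggered average differs from $n^{-1}\sum_{a<n}\bar f\circ T^a$ by $o(1)$ in $L^1$. This last function is $T$-invariant, so it equals $\mathbb Ef$. ∎

## 4. Every Gaussian code emulates its test channel

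Given a code of length $m$ and a multiple $n$ of $m$, define a *rotated scheme* as follows.

1. Draw a Haar-distributed $n\times n$ orthogonal matrix $U$, independent of the source and known to all nodes.
2. Each terminal multiplies its own columns by $U$. Together the terminals now hold $\mathbf W=U\mathbf X$.
3. Run the code on each of the $n/m$ consecutive blocks of $\mathbf W$.
4. Each destination applies a fixed postprocessing to each run, with fresh private noise, producing a bounded $m\times p$ matrix. It stacks these into $\mathbf V$ and outputs $\hat{\mathbf Y}=U^\top\mathbf V$.

All of this randomness will be removed in Section 5.

**Proposition 7.** *Assume the Gaussian achievability hypothesis of Theorem 1(a) or (b), and let $\varepsilon>0$. There are a code and a postprocessing, with rates at most $R_i+\varepsilon$ in case (b), whose rotated schemes have the following property.*

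*Let $\mathbf X=\mathbf X_n$ be any random $n\times p$ matrices with rows in the range of $K$ and $\mathbf X^\top\mathbf X/n\to K$ in $L^1$. At each destination, $\hat{\mathbf Y}$ can be coupled, given $\mathbf X$, with that destination's test-channel output $\mathbf Y=\mathbf XA^\top+\mathbf Z\Sigma^{1/2}$ so that*
$$\limsup_{n\to\infty}\tfrac1n\mathbb E\|\hat{\mathbf Y}-\mathbf Y\|^2\le\varepsilon .$$

*Proof.* We treat one destination. The finitely many choices below can be made for all destinations at once. The case $K=0$ is trivial.

**Step 1: normalizing the code.** For each integer $s\geq 1$, take a Gaussian code within $1/s$ of the given point. Let $m$ be its length, $\mathbf G$ its Gaussian source block, and $\mathbf V_0$ the conditional mean of $\mathbf G$ given the destination's output. Then
$$\tfrac1m\mathbb E\,\mathbf G^\top\mathbf V_0=\tfrac1m\mathbb E\,\mathbf V_0^\top\mathbf V_0=:C_s,\qquad C-I/s\preceq C_s\preceq K.$$
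Pass to a subsequence with $C_s\to C_*\succeq C$. Then $C_*C_*^+C=C$ and $C-CC_*^+C\succeq0$. With private standard Gaussian noise $\mathbf Z'$, set
$$\mathbf V_1=\mathbf V_0C_*^+C+\mathbf Z'(C-CC_*^+C)^{1/2}.$$
Both $\frac1m\mathbb E\,\mathbf G^\top\mathbf V_1$ and $\frac1m\mathbb E\,\mathbf V_1^\top\mathbf V_1$ tend to $C$.

Take $s$ large, and then clip the entries of $\mathbf V_1$ at a large level. This gives a fixed code with a bounded output $\mathbf V_2$ for which
$$B=\tfrac1m\mathbb E\,\mathbf G^\top\mathbf V_2\qquad\text{and}\qquad Q=\tfrac1m\mathbb E\,\mathbf V_2^\top\mathbf V_2$$
are as close to $C$ as we wish. The matrix $\Sigma'=Q-B^\top K^+B$ is positive semidefinite, being a Schur complement. We choose the code so that
$$\operatorname{tr}\big((B-C)^\top K^+(B-C)\big)+\|\Sigma'^{1/2}-\Sigma^{1/2}\|^2\le\varepsilon. \tag{4}$$

**Step 2: second moments.** First let the inputs be deterministic matrices $x=x_n$ with $x^\top x/n\to K$. Write $K=FF^\top$, where $F$ is $p\times r$ of rank $r$. Then $x=\xi F^\top$ with $\xi^\top\xi/n\to I_r$.

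For $n\ge a+r$, the $a\times r$ corner of a Haar orthogonal matrix has density proportional to $\det(I-zz^\top)^{(n-a-r-1)/2}$ on $\{zz^\top\prec I\}$ [14, Ch. 7]. Hence, for large $n$, the first $2m$ rows of $U\xi$ have density proportional to
$$\det\big(I-w(\xi^\top\xi)^{-1}w^\top\big)^{(n-2m-r-1)/2}$$
on the set where the matrix inside is positive definite. This function tends pointwise to $e^{-\|w\|^2/2}$. For large $n$ it is at most $e^{-\|w\|^2/4}$, because $\det(I-H)\le e^{-\operatorname{tr}H}$ for $0\preceq H\prec I$.

By dominated convergence, the first two blocks of $\mathbf W=Ux$ converge in total variation to two independent copies of $\mathbf G$, and their fourth moments stay bounded. Total variation cannot increase under a channel. So the first two input–output pairs converge to independent copies of $(\mathbf G,\mathbf V_2)$. No continuity of the code is needed.

The $n/m$ input–output pairs are exchangeable, and the outputs are bounded. The means of the following block averages therefore converge, and their variances tend to zero:
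$$\mathbf W^\top\mathbf V/n\to B,\qquad \mathbf V^\top\mathbf V/n\to Q\qquad\text{in }L^2. \tag{5}$$

**Step 3: the residual is Gaussian.** Let $\Pi$ project onto the orthogonal complement of the columns of $x$. For large $n$ this space has dimension $n-r$, and $x^\top x$ has the same range as $K$. Since $x^\top\hat{\mathbf Y}=\mathbf W^\top\mathbf V$,
$$\hat{\mathbf Y}=xH_n+\Pi\hat{\mathbf Y},\qquad H_n=(x^\top x/n)^+\,\mathbf W^\top\mathbf V/n .$$
By (5), $H_n\to K^+B$ in $L^2$, and
$$(\Pi\hat{\mathbf Y})^\top(\Pi\hat{\mathbf Y})/n=\mathbf V^\top\mathbf V/n-(\mathbf W^\top\mathbf V/n)^\top H_n\to\Sigma'\quad\text{in }L^1.$$

Let $O$ be a fixed orthogonal matrix with $Ox=x$. Replacing $U$ by $UO^\top$ preserves its law, leaves $\mathbf W$ and $\mathbf V$ unchanged, and replaces $\hat{\mathbf Y}$ by $O\hat{\mathbf Y}$. Thus $\Pi\hat{\mathbf Y}$ is invariant within the range of $\Pi$.

Lemma 5 couples $\Pi\hat{\mathbf Y}$ with $\Pi\mathbf Z\Sigma'^{1/2}$ at mean squared cost $o(n)$. Restoring the $r$ missing dimensions of $\mathbf Z$ costs $O(1)$. Therefore
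$$W_2^2\big(\hat{\mathbf Y},\ xK^+B+\mathbf Z\Sigma'^{1/2}\big)=o(n).$$
Let $w_n(x)=\frac1nW_2^2(\hat{\mathbf Y},\,xA^\top+\mathbf Z\Sigma^{1/2})$. Since $A^\top=K^+C$, the triangle inequality and (4) give $\limsup w_n(x_n)\le\varepsilon$.

**Step 4: random inputs.** Step 3 holds along every sequence with $x^\top x/n\to K$. Hence $(w_n(\mathbf X)-\varepsilon)^+\to0$ in probability. Also $w_n(\mathbf X)\le c(1+\|\mathbf X\|^2/n)$ for a constant $c$, and this bound is uniformly integrable. So $\limsup\mathbb E\,w_n(\mathbf X)\le\varepsilon$. Optimal couplings can be chosen measurably in $x$ [15, Cor. 5.22], which completes the proof. ∎

## 5. Proof of Theorem 1

Let $\mathbf X$ consist of $n$ consecutive source letters. By the ergodic theorem, $\mathbf X^\top\mathbf X/n\to K$ in $L^1$. Apply Proposition 7 with $\varepsilon\to0$, choosing $n$ large enough at each stage. We obtain a sequence of rotated schemes with $n\to\infty$ and
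$$\mathbb E\|\hat{\mathbf Y}-\mathbf Y\|^2=o(n) \tag{6}$$
at each destination. In case (b) their rates are at most $R_i+o(1)$. Limits in $n$ are taken along this sequence.

### Part (a)

Fix $\delta>0$ and a destination. By martingale convergence and the density of bounded Lipschitz functions in $L^2$, there are an integer $a$ and a bounded Lipschitz function $\psi$ with
$$\mathbb E\big\|\psi(Y_{-a},\dots,Y_a)-\mathbb E[X_0\mid(Y_t)_{t\in\mathbb Z}]\big\|^2\le\delta .$$
By orthogonality, this estimator has error matrix $\preceq\operatorname{mmse}_X(D)+\delta I$.

The destination applies $\psi$ to a sliding window of $\hat{\mathbf Y}$, and outputs zero at the $2a$ boundary positions. This map has a Lipschitz constant independent of $n$. By (6), the resulting error matrix is at most
$$\operatorname{mmse}_X(D)+(\delta+o(1))I. \tag{7}$$

Let $\omega$ consist of $U$ and all the private noise. For each fixed $\omega$, the scheme is a deterministic code, so its tuple of error matrices is achievable. The achievable set is closed and convex, so it contains the mean of this tuple over $\omega$. That mean satisfies (7) at every destination. Let $n\to\infty$ and then $\delta\to0$. ∎

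### The messages reveal the rotation

In the $k$-encoder problem, let $M=(M_1,\dots,M_k)$ be the messages of the rotated scheme.

**Lemma 8.** $\displaystyle\liminf_n\tfrac1nI(M;U)\ge\Delta_X(D)$.

*Proof.* Fix $\tau>0$. Let $\tilde{\mathbf Z}$ be a standard Gaussian matrix and $O$ a Haar matrix, independent of each other and of everything else.

The matrix $\mathbf V$ is a function of $M$ and private noise, so
$$(M,U)\longmapsto U^\top\mathbf V+\tau\tilde{\mathbf Z}$$
is a channel. It maps the joint law of $(M,U)$ to the law $\mu$ of $\hat{\mathbf Y}+\tau\tilde{\mathbf Z}$. It maps the product of the marginals to the law $\nu$ of $O^\top\mathbf V+\tau\tilde{\mathbf Z}$. By data processing,
$$I(M;U)\ge\mathrm{KL}(\mu\|\nu).$$

The matrix $OU^\top$ is Haar and independent of $\mathbf V$. So $\nu$ is also the law of $O\hat{\mathbf Y}+\tau\tilde{\mathbf Z}$, which is the average of $\mu$ over all rotations.

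Let $\gamma_n=N(0,C+\tau^2I)^{\otimes n}$. By (3), both $\mathrm{KL}(\mu\|\gamma_n)$ and $\mathrm{KL}(\nu\|\gamma_n)$ are finite. The function $\log(d\nu/d\gamma_n)$ is rotation invariant, so it has the same integral under $\mu$ as under $\nu$. Hence
$$I(M;U)\ge\mathrm{KL}(\mu\|\nu)=\mathrm{KL}(\mu\|\gamma_n)-\mathrm{KL}(\nu\|\gamma_n). \tag{8}$$

*The second term.* We have $\mathbf X^\top\mathbf X/n\to K$, $\mathbf X^\top\mathbf Z/n\to0$ and $\mathbf Z^\top\mathbf Z/n\to I$ in $L^1$. So $\mathbf Y^\top\mathbf Y/n\to C$ in $L^1$. By (6), the same holds for $\hat{\mathbf Y}$, and hence for the invariant matrix $O\hat{\mathbf Y}$. Inequality (3) and Lemma 5 give
$$\mathrm{KL}(\nu\|\gamma_n)\le\frac{W_2^2\big(O\hat{\mathbf Y},N(0,C)^{\otimes n}\big)}{2\tau^2}=o(n).$$

*The first term.* Fix $\ell$. Let $\bar\mu$ be the average of the marginals of $\mu$ on its first $\lfloor n/\ell\rfloor$ blocks of $\ell$ rows. Superadditivity and convexity give
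$$\mathrm{KL}(\mu\|\gamma_n)\ge\lfloor n/\ell\rfloor\,\mathrm{KL}(\bar\mu\|\gamma_\ell).$$
By (6) and stationarity, $\bar\mu$ converges in $W_2$ to the law of $(Y_t+\tau\tilde Z_t)_{t=1}^\ell$. Lower semicontinuity and (8) now yield
$$\liminf_n\tfrac1nI(M;U)\ge\tfrac1\ell\,\mathrm{KL}\big((Y_t+\tau\tilde Z_t)_{t=1}^\ell\,\big\|\,N(0,C+\tau^2I)^{\otimes\ell}\big).$$
Let $\tau\to0$, using joint lower semicontinuity, and take the supremum over $\ell$. ∎

### Binning

The next lemma is Slepian–Wolf coding [16] applied to the messages of a code.

**Lemma 9.** *Suppose a deterministic $k$-encoder code of length $n$ for a stationary ergodic source has messages $M_1,\dots,M_k$ and error matrix $D'$. Then $(\rho,D')$ is achievable, where $\rho_i=\frac1nH(M_i\mid M_1,\dots,M_{i-1})$.*

*Proof.* Apply the code to $N$ staggered blocks. By Lemma 6, the empirical distribution of the $N$ message tuples converges in probability to the law $\pi$ of $M$.

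Fix $\delta>0$. Encoder $i$ assigns its message sequences independently and uniformly to $\lceil e^{N(n\rho_i+\delta)}\rceil$ bins, and sends the bin index. The decoder looks for a unique tuple of sequences in the received bins whose empirical distribution is within $\delta'$ of $\pi$.

Let $S$ be a nonempty set of encoders. For small $\delta'$ and large $N$, the method of types shows that at most $e^{N(H(M_S\mid M_{S^c})+\delta/2)}$ tuples with such an empirical distribution differ from the true tuple exactly in $S$. By the chain rule,
$$H(M_S\mid M_{S^c})\le n\sum_{i\in S}\rho_i.$$
Each such tuple lies in the received bins with probability at most $e^{-N(n\sum_{i\in S}\rho_i+\delta)}$. So the error probability tends to zero on average over binnings, and hence for some fixed binnings.

Apply the original decoder to the decoded messages, using arbitrary messages if decoding fails. Estimate the skipped letters by zero. The reconstructions are bounded and the variables $\|X_t\|^2$ are uniformly integrable. So decoding errors and skipped letters add $o(1)$ to the error matrix as $N\to\infty$. Finally let $\delta\to0$. ∎

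### Part (b)

For each fixed $\omega$, apply Lemma 9 to the deterministic code from part (a). Then average over $\omega$, again by closedness and convexity. The messages depend on $\omega$ only through $U$. So the distortion (7) is achievable at the rates
$$R_i^{(n)}=\tfrac1nH(M_i\mid M_1,\dots,M_{i-1},U)\le R_i+o(1).$$
These rates do not depend on $\psi$, and they satisfy
$$\sum_iR_i^{(n)}=\tfrac1n\big(H(M)-I(M;U)\big)\le\sum_iR_i+o(1)-\tfrac1nI(M;U).$$
Let $R'$ be a limit point of $R^{(n)}$. By Lemma 8 it satisfies the required inequalities. By closedness, $(R',\operatorname{mmse}_X(D)+\delta I)$ is achievable for every $\delta>0$, and hence for $\delta=0$. ∎

## 6. Proofs of strictness

### Proof of Theorem 2

By closedness and compactness, there is a Gaussian-achievable pair $(R,D)$ with $\sum_i R_i=R_G(d)$, $0\preceq D\preceq K$ and $D_{ii}\le d_i$. Theorem 1(b) gives
$$\operatorname{gap}(d)\ge\mathrm{KL}\big(Y\,\|\,N(0,C)\big). \tag{9}$$

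We also use the following fact. If the sum of a random vector and independent Gaussian noise is Gaussian, then the vector is Gaussian. This follows by dividing characteristic functions.

**(a)** Choose $i$ attaining $\theta$, and let $c=C_{ii}\ge\theta K_{ii}>0$. The coordinate $Y_i$ has variance $c$. It equals $b^\top X$ plus independent Gaussian noise, where $b=K^{-1}Ce_i$. Since $b^\top Ke_i=c$, Cauchy–Schwarz gives
$$b^\top Kb\ge c^2/K_{ii}\ge\theta c.$$
So $Y_i/\sqrt c$ has the law of $\sqrt{\theta'}\,u^\top X+\sqrt{1-\theta'}\,Z$, for some $\theta'\in[\theta,1]$ and some $u$ with $u^\top Ku=1$.

Multiply this variable by $\sqrt{\theta/\theta'}$ and add independent $N(0,1-\theta/\theta')$ noise. This operation preserves $N(0,1)$ and replaces $\theta'$ by $\theta$. Data processing in (9) proves the bound.

The minimum is attained, by lower semicontinuity on a compact set. By the fact above, it vanishes only if some $u^\top X$ is Gaussian.

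**(b)** We have $D\preceq(\sum_id_i)I\preceq(1-\eta)K$, so $(R,(1-\eta)K)$ is Gaussian-achievable. The output of its test channel has the law of
$$\sqrt\eta\,\big(\sqrt\eta\,X+\sqrt{1-\eta}\,G\big).$$
The test channel for $D$ can be degraded to this one, as we now check.

Put $C'=\eta K\preceq C$; note that $C$ is invertible. Map $Y$ to $C'C^{-1}Y$ plus independent $N(0,C'-C'C^{-1}C')$ noise. The signal part becomes $C'K^{-1}X=\eta X$, and the total covariance becomes $C'$, so the output has the displayed law. The same map sends $N(0,C)$ to $N(0,C')$. Data processing in (9) gives the lower bound. By the fact above, it is positive for non-Gaussian $X$.

For the upper bound, assume $\mathrm{KL}(X\|G)<\infty$. The Berger–Tung inner bound [17], with independent additive Gaussian test noises of variances $d_i$, gives
$$R_G(d)\le\tfrac12\log\frac{\det(K+\operatorname{diag}d)}{\prod_id_i}.$$
The Shannon lower bound gives
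$$R_X(d)\ge h(X)-\sum_i\tfrac12\log(2\pi e\,d_i)=\tfrac12\log\frac{\det K}{\prod_id_i}-\mathrm{KL}(X\|G).$$
Subtracting proves the upper bound.

As $d\to0$ we have $\eta\to1$. The lower bound then tends to $\mathrm{KL}(X\|G)$, by lower semicontinuity and data processing. The limit of the upper bound is immediate.

**(c)** If the gap is zero, (9) shows that $Y$ is Gaussian, and so $AX$ is Gaussian. By (2), $\operatorname{Cov}(X-AX)=D-\Sigma\preceq D$. ∎

### Proof of Theorem 3

Write $Y=AX+\zeta$ with $\zeta\sim N(0,\Sigma)$, and put $S=D^{-1}-K^{-1}\succeq0$. Direct calculation gives
$$I-A=DK^{-1},\qquad SD=K^{-1}C,\qquad \Sigma=DK^{-1}C=DSD.$$

**(a)** If $\operatorname{mmse}_X(D)=D$, then $\mathbb E[X\mid Y]=Y$ by (2). It follows that $\mathbb E[\zeta\mid Y]=(I-A)Y$.

Let $\varphi$ be the characteristic function of $Y$. Gaussian integration by parts gives $\mathbb E[\zeta e^{\mathrm i s^\top Y}]=\mathrm i\,\Sigma s\,\varphi(s)$. Therefore
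$$(I-A)\nabla\varphi(s)=-\Sigma s\,\varphi(s),\qquad\text{that is,}\qquad\nabla\varphi(s)=-Cs\,\varphi(s).$$
Thus $\varphi(s)=e^{-s^\top Cs/2}$, so $Y$ and $AX$ are Gaussian. If $D\prec K$, then $A$ is invertible and $X$ is Gaussian.

**(b)** Write $Y_j=b^\top X+\zeta_j$ and $\sigma^2=\operatorname{Var}\zeta_j=e_j^\top DSDe_j$. If $\sigma=0$, then $SDe_j=0$ and so $Ce_j=0$, which contradicts $D_{jj}<K_{jj}$. Hence $\sigma>0$.

Suppose $\operatorname{mmse}_X(D)_{jj}=D_{jj}$. Then $\mathbb E[X_j\mid Y]=Y_j$, so $\mathbb E[(X_j-Y_j)e^{\mathrm isY_j}]=0$ for all real $s$. Integrating out $\zeta_j$ gives
$$\mathbb E\big[(X_j-b^\top X)e^{\mathrm is\,b^\top X}\big]=\mathrm i\,\sigma^2s\;\mathbb E\,e^{\mathrm is\,b^\top X}.$$
The left side is bounded in $s$. The characteristic function of $b^\top X$ is therefore $O(1/|s|)$, hence square integrable, so $b^\top X$ has a density. This is impossible when $X$ has an atom. ∎

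## 7. Proof of Theorem 4

Take a code of length $q$ for the Gaussian process. We may assume that its decoders are conditional means. Regard a block of $q$ letters as one letter in $\mathbb R^{qp}$. Its covariance $K_q$ is the same for $X$ and for the Gaussian process.

The code is then a code of length one for the i.i.d. $N(0,K_q)$ source, with $q$ network uses per letter. Let $D_q^j\preceq K_q$ be its $qp\times qp$ error matrices. The original error matrices are the averages of their $q$ diagonal blocks.

Arrange $N$ staggered blocks of $X$ of length $q$ as the rows of a matrix $\mathbf X$. By Lemma 6, $\mathbf X^\top\mathbf X/N\to K_q$ in $L^1$, so Proposition 7 applies. Each destination uses $\hat{\mathbf Y}$ itself as its estimate.

By (2), $\mathbf Y$ has error matrix exactly $D_q^j$. By Cauchy–Schwarz, for small $\varepsilon$ and large $N$, the error matrix of $\hat{\mathbf Y}$ is within $O(\sqrt\varepsilon)$ of $D_q^j$. In the $k$-encoder problem, the rates increase by at most $\varepsilon$.

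Estimate the $q$ skipped letters by zero, and fill the $q$ spare network uses with a dummy run. This costs $o(1)$. Remove the randomness as in the proof of Theorem 1(a). Then let $N\to\infty$ and $\varepsilon\to0$. ∎

## References

1. I. Shomorony, A. S. Avestimehr, H. Asnani, T. Weissman, "Worst-case source for distributed compression with quadratic distortion," arXiv:1208.1784.
2. H. Asnani, I. Shomorony, A. S. Avestimehr, T. Weissman, "Network compression: worst-case analysis," *IEEE Trans. Inf. Theory* 61 (2015); arXiv:1304.1828.
3. A. B. Wagner, S. Tavildar, P. Viswanath, "Rate region of the quadratic Gaussian two-encoder source-coding problem," *IEEE Trans. Inf. Theory* 54 (2008).
4. J. Wang, J. Chen, X. Wu, "On the sum rate of Gaussian multiterminal source coding: new proofs and results," *IEEE Trans. Inf. Theory* 56 (2010).
5. D. Krithivasan, S. S. Pradhan, "Lattices for distributed source coding: jointly Gaussian sources and reconstruction of a linear function," *IEEE Trans. Inf. Theory* 55 (2009).
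6. R. Zamir, T. Berger, "Multiterminal source coding with high resolution," *IEEE Trans. Inf. Theory* 45 (1999).
7. I. Kontoyiannis, R. Zamir, "Mismatched codebooks and the role of entropy-coding in lossy data compression," arXiv:cs/0511009.
8. A. Kipnis, G. Reeves, "Gaussian approximation of quantization error for estimation from compressed data," arXiv:2001.03243.
9. J. Zou, J. Chen, A. Özgür, J. Wang, "A self-coupling Gaussian extremal inequality for information-constrained optimal transport with applications to rate-distortion-perception," arXiv:2610.25041.
10. S. Dutta, A. Khalili, E. Erkip, S. Rangan, "Capacity bounds for communication systems with quantization and spectral constraints," arXiv:2001.03870.
11. A. Khalili, E. Erkip, S. Rangan, "Quantized MIMO: channel capacity and spectrospatial power distribution," arXiv:2202.02934.
12. M. Agarwal, S. Mitter, A. Sahai, "Layered black-box, behavioral interconnection perspective and applications to problems in communications, Part I: i.i.d. sources," arXiv:1703.05346.
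13. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
14. M. L. Eaton, *Group Invariance Applications in Statistics*, IMS, 1989.
15. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
16. D. Slepian, J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory* 19 (1973).
17. A. El Gamal, Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011, Ch. 12.
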